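\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A formula for $54$ equiangular lines in dimension $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A single formula, involving cube roots of unity and a regular tetrahedron, gives $72$ equiangular lines in $\mathbb{R}^{19}$, of which $54$ lie in a coordinate hyperplane. This is a short proof of a theorem of F.~Sz\"oll\H{o}si.
\end{abstract}
\maketitle

\section{Introduction and main results}
Distinct lines through the origin of $\mathbb{R}^d$ are equiangular, with common angle $\alpha$, if unit vectors along any two of them have inner product $\pm\alpha$. Let $N(d)$ be the largest possible number of such lines; see \cite{LS} for the classical theory. In dimension $18$, Sz\"oll\H{o}si \cite{SZ} found $54$ lines, Lin and Yu \cite{LY} found $56$, and Greaves, Syatriadi and Yatsyna \cite{GSY} found $57$. According to the recent preprint \cite{DLY}, the last number is optimal.

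In this note we give an elementary and self-contained proof of the first of these results.

\begin{theorem}[Sz\"oll\H{o}si]\label{main}
There are $54$ equiangular lines in $\mathbb{R}^{18}$ with common angle $1/5$. In particular, $N(18)\geq 54$.
\end{theorem}
\begin{proof}
View $\mathbb{C}$ as the Euclidean plane, so that $\mathbb{C}^8\oplus\mathbb{R}^3$ is a real Euclidean space of dimension $19$. Let $e_i$, $i\in\mathbb{Z}_8$, be the standard basis of $\mathbb{C}^8$, and in $\mathbb{R}^3$ put
\[
t_0=(1,1,1),\quad t_1=(1,-1,-1),\quad t_2=(-1,1,-1),\quad t_3=(-1,-1,1),\quad t_{i+4}=t_i.
\]
For each $i\in\mathbb{Z}_8$, and each of the nine triples $(a,b,c)$ of cube roots of unity with $abc=1$, take the vector
\begin{equation}\label{vec}
2(ae_i+be_{i+1}+ce_{i+3})+t_i.
\end{equation}
These $72$ vectors have squared length $15$. Consider two of them, with indices $i$ and $j$. Call a complex coordinate \emph{shared} if both vectors are nonzero there. It contributes $4$ to their inner product if the two entries agree, and $-2$ otherwise. The nonzero differences of $\{0,1,3\}$ in $\mathbb{Z}_8$ are $\pm1,\pm2,\pm3$, each occurring once, so there are three cases.
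\begin{itemize}
\item If $j=i$, then three coordinates are shared. The entries agree in at most one of them, since any two of $a,b,c$ determine the third. The inner product is $4-2-2+3=3$ or $-2-2-2+3=-3$.
\item If $j=i+4$, then no coordinate is shared. The inner product is $\langle t_i,t_j\rangle=3$.
\item Otherwise exactly one coordinate is shared, and $\langle t_i,t_j\rangle=-1$. The inner product is $4-1=3$ or $-2-1=-3$.
\end{itemize}
Hence the vectors span $72$ distinct equiangular lines with common angle $3/15=1/5$.

The coefficient of $e_0$ in \eqref{vec} is zero unless $i\in\{0,5,7\}$, and for each of these three indices it is nonreal for six of the nine triples. The other $72-18=54$ vectors lie in $\mathbb{R}\oplus\mathbb{C}^7\oplus\mathbb{R}^3$, which has dimension $18$.
\end{proof}

The plan of passing from $72$ lines to $54$ by a hyperplane section is due to Sz\"oll\H{o}si. In \cite{SZ} the $72$ lines are those of D.S.~Asche (see \cite[Example~5.19]{GKMS}), and the count is verified by testing the $759$ octads of the Golay code against seven conditions. What we add is the presentation \eqref{vec}, in which both the angles and the section can be read off.

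Its ingredients have precedents. Roots of unity are placed on supports meeting in at most one point in the Steiner equiangular tight frames of \cite{FMT}, and additional coordinates are appended to such vectors in \cite{FJMP}. Sums of three simplex vertices indexed by a Latin square (here, the relation $abc=1$) appear in \cite{MSY}. With a fixed vector added, they also appear in the analysis of Niemeier lattices in \cite{DLY}; see \cite[Section~3]{SHZ}. We do not claim that the line systems themselves are new.

The shortest earlier proofs known to us come from the constructions of \cite{LMTY} and \cite{MSY}, which are described concisely in \cite[Section~2]{SHZ}. The first combines an edge colouring of $K_{10}$ with twelve $5$-subsets of the colours, any two meeting in two or three elements. The second combines a Latin square of order $6$ with three families of seven signed triples. Both can be checked by hand, and both give the stronger bound $57$. Even to reach $54$, however, each needs two kinds of vectors, with a separate combinatorial construction for each kind. The proof above uses one kind of vector, and the only set intersections to be checked are given by the six differences of $\{0,1,3\}$.

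\begin{remark}
Geometrically, the supports $\{i,i+1,i+3\}$ form the M\"obius--Kantor configuration: they are the eight lines of the affine plane of order $3$ that miss a fixed point. The vertex $t_i$ of the tetrahedron records the direction of such a line. The $18$ discarded vectors fall into two sets of nine, one on each side of the hyperplane. By the case analysis above, all inner products within either set are positive, and each vector has positive inner product with exactly two vectors of the other set. This is the pattern observed in \cite[Remark~1.1]{SZ}.
\end{remark}

We close with two observations, not needed for the theorem, which compare our lines with those of Asche and Sz\"oll\H{o}si. For a set of vectors \eqref{vec} with Gram matrix $G$, the Seidel matrix is $S=G/3-5I$. Thus $S+5I$ has the same nonzero eigenvalues as the real operator $F=\frac13\sum vv^T$, where the sum is over the set.

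First, take all $72$ vectors. Any two of $a,b,c$ run independently through the cube roots of unity, so the nine vectors of index $i$ contribute to $F$ the operator $6I$ on each of their three complex coordinates, the operator $3t_it_i^T$ on $\mathbb{R}^3$, and no cross terms. Since $\sum_{i=0}^3t_it_i^T=4I$, we get $F=18I$ on $\mathbb{C}^8$ and $F=24I$ on $\mathbb{R}^3$. With multiplicities written as exponents, the Seidel spectrum is $\{[-5]^{53},[13]^{16},[19]^3\}$, the same as for Asche's lines \cite[Section~2]{GSY}.

Secondly, take the $54$ vectors of Theorem~\ref{main}. An index $i\in\{0,5,7\}$ now contributes $(2e_0+t_i)(2e_0+t_i)^T$, together with $4$ times the projection onto the real plane $\{(w,\overline{w}):w\in\mathbb{C}\}$ in its other two complex coordinates. So $F$ has eigenvalues $[12]^2,[16]^2$ on each of the coordinate pairs $\{1,3\}$, $\{5,6\}$, $\{7,2\}$, and $[18]^2$ on coordinate $4$. It equals $16I$ on the plane orthogonal to $t_2$ in $\mathbb{R}^3$. On the remaining plane, in the basis $e_0$, $t_2/\sqrt3$, its matrix is $\left[\begin{smallmatrix}12&-2\sqrt3\\-2\sqrt3&22\end{smallmatrix}\right]$, with eigenvalues $17\pm\sqrt{37}$. The Seidel spectrum is therefore
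\[
\{[-5]^{36},[12-\sqrt{37}]^1,[7]^6,[11]^8,[13]^2,[12+\sqrt{37}]^1\},
\]
which is the one reported in \cite{SZ}. We have not determined whether the two systems of $54$ lines are isometric.

\end{document}
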